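\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cons}{Construction}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\sloppy

\title{Minimum Storage Regenerating Codes for All Parameters: Repair Follows From the MDS Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $[n,k,d]$ systematic-repair minimum storage regenerating (MSR) code keeps a file of $k\alpha$ symbols on $n$ nodes of size $\alpha$. The file appears uncoded on $k$ of them, and two properties hold:
\begin{itemize}
\item any $k$ nodes determine the file; and
\item a lost systematic node can be rebuilt from any $d$ other nodes, each of which sends $\alpha/(d-k+1)$ symbols.
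\end{itemize}
Goparaju, Fazeli and Vardy showed that a construction based on permutation matrices has both properties, for all $n,k,d$, over large enough fields. We give a two-paragraph proof of their theorem, for the same code and the same repair strategy. The point is that in this code the first property implies the second. Among the $d$ helpers, $k$ decode one slice of the file, and each of the other $d-k$ then reveals one more slice of the lost node by subtraction. Thus repair needs no algebraic analysis of its own and places no further condition on the coefficients. The same argument turns any scalar $[n,k]$ MDS code into an explicit systematic-repair MSR code over the same field.
\end{abstract}

\section{Introduction}\label{sec:intro}

A storage system that protects its data with an erasure code must rebuild a node whenever one is lost. The obvious method is to download $k$ whole nodes and decode. Dimakis et al.~\cite{DGWWR} showed that contacting more nodes can reduce the traffic, and determined by how much.

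Formally, let $1\le k\le d\le n-1$, and put
\[
r=n-k,\qquad \rho=d-k+1 .
\]
A file consists of vectors $\x_1,\dots,\x_k\in\Fq^{\alpha}$, stored on the \emph{systematic} nodes $1,\dots,k$. The \emph{parity} nodes $k+1,\dots,n$ store vectors $\x_{k+1},\dots,\x_n\in\Fq^{\alpha}$ that are linear functions of the file. Such a code is an $[n,k,d]$ \emph{systematic-repair MSR code} if it has:
\begin{enumerate}
\item[(a)] the \emph{MDS property}: the contents of any $k$ nodes determine the file; and
\item[(b)] the \emph{repair property}: for every $f\in[k]$ and every set $\cD\subseteq[n]\setminus\{f\}$ of $d$ \emph{helpers}, $\x_f$ can be computed from $\alpha/\rho$ symbols sent by each helper.
\end{enumerate}
Given (a), the total download $d\alpha/\rho$ in (b) is the least possible~\cite{DGWWR}.

The main theorem of Goparaju, Fazeli and Vardy~\cite[Theorem~7]{GFV} says that a specific code, recalled below as Construction~\ref{cons:main}, satisfies (a) and (b) for suitable coefficients in any large enough field. In this code the helpers read only the symbols that they send (\emph{optimal access}), and each file symbol enters just one symbol of each parity node (\emph{optimal update}). We ask: \emph{once (a) is known, how much is left to prove?}

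\subsection{Previous Work}

Before~\cite{GFV}, MSR codes were available at low rates~\cite{RSK}, in the limit $\alpha\to\infty$~\cite{CJMRS}, and for $d=n-1$~\cite{CHL,TWB}. The construction in~\cite{GFV} extends the permutation codes of~\cite{CHL,TWB}. Its analysis starts from rank conditions for interference alignment, and verifies them when all surviving systematic nodes help. It then attaches a determinant to every other repair scenario, and chooses the coefficients so that these determinants, as well as those needed for (a), are nonzero.

Other codes repair the parity nodes too. Rawat, Koyluoglu and Vishwanath~\cite{RKV} impose special parity checks that make every layer of the array a word of an $[n,d]$ MDS code, and obtain (a) separately by perturbing a Cauchy matrix. The simplest earlier proof that we know of the existence of MSR codes for all parameters is due to Ye and Barg~\cite[Section~IV]{YB}. Their code has Vandermonde parity checks over a field of size at least $\rho n$. For repair, they add up $\rho$ systems of checks, eliminate the lost node with auxiliary polynomials, identify what remains as a generalized Reed--Solomon code of dimension $d$, and solve a Vandermonde system. The helpers read all their symbols. Codes with optimal access are given in the same paper and in~\cite{CB,LLT}, and smaller values of $\alpha$ are reached in~\cite{LLT,LWHY,LTS}. These works give more than~\cite{GFV} in several respects, but they concern different codes. Each supports repair by an algebraic argument additional to the MDS property of the code.

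Our proof uses known ideas. Decoding one part of the data and then subtracting it to expose the rest is the repair method of the piggybacking framework of Rashmi, Shah and Ramchandran~\cite{RSR}. It is also the two-stage method of~\cite{RKV}, which is the closest earlier argument. Obtaining (a) from a nonzero product of determinants is standard~\cite{TWB,GFV,RKV}. What we have not found elsewhere is the observation that, for the code of~\cite{GFV}, the first stage is an instance of (a) itself.

\subsection{Contribution \& Outline}

We prove that \emph{every} choice of coefficients that makes the code of~\cite{GFV} MDS also gives it the repair property, for every helper set. The only algebra in this step is that $N$ independent linear forms in $N$ unknowns determine those unknowns. There are no alignment conditions, repair determinants or auxiliary codes, and all helper sets are treated alike.

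Section~\ref{sec:primer} describes the code, and Section~\ref{sec:proof} contains the whole proof. The remaining material is supplementary. Section~\ref{sec:small} applies the same argument to an explicit variant over any field with $q\ge n$, and Section~\ref{sec:conclusion} concludes. The Appendix shows that our proof also covers the numerical field size given in~\cite{GFV}.

\section{Primer: The Code Construction}\label{sec:primer}

The mechanism is already visible with two symbols per node.

\begin{example}\label{ex:small}
Let $[n,k,d]=[5,2,3]$, and consider the following MDS code over $\mathbb{F}_7$, with one column per node:
\[
\begin{array}{c|c|c|c|c}
\x_1&\x_2&\x_3&\x_4&\x_5\\ \hline
a_0&b_0&a_0+b_0&a_1+2b_0&a_0+3b_0\\
a_1&b_1&a_1+b_1&a_0+2b_1&a_1+3b_1
\end{array}
\]
Suppose that node $1$ fails and that node $4$ is among the three helpers. Each helper sends its top symbol. Whichever the other two helpers are, their symbols involve only $a_0$ and $b_0$. These two symbols are independent because the code is MDS, so they yield $a_0$ and $b_0$. Node $4$ then yields $a_1$.
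\end{example}

The general code labels its symbols by vectors, with one coordinate playing the part of the row index of Example~\ref{ex:small} for each systematic node and each set of $\rho$ parity nodes. Let $\cR$ be the family of $\rho$-subsets of $[r]$, and let $m=\binom{r}{\rho}$. For $R=\{i_0<i_1<\dots<i_{\rho-1}\}\in\cR$, define
\[
\omega_R(i_t)=t,\qquad \omega_R(i)=0\ \text{ for } i\in[r]\setminus R .
\]
The following is Construction~2 of~\cite{GFV}, written symbol by symbol.

\begin{cons}\label{cons:main}
Let $\alpha=\rho^{km}$. Label the symbols of each node by the vectors $v\in V=\mathbb{Z}_\rho^{[k]\times\cR}$, and let $e_{j,R}$ denote the unit vectors of $V$.
\begin{enumerate}
\item \emph{Code}: Given $\lambda_{i,j}\in\Fq$ for $i\in[r]$ and $j\in[k]$, put $s_{i,j}=\sum_{R\in\cR}\omega_R(i)\,e_{j,R}$ and
\begin{equation}\label{eq:code}
\x_{k+i}(v)=\sum_{j=1}^{k}\lambda_{i,j}\,\x_j(v-s_{i,j}).
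\end{equation}
\item \emph{Repair Strategy}: Suppose that node $f\in[k]$ fails. At most $k-1$ of the $d$ helpers are systematic, so at least $\rho$ are parity nodes. Choose any $R=\{i_0<\dots<i_{\rho-1}\}$ such that $k+i_0,\dots,k+i_{\rho-1}$ are helpers, and cut $V$ into the \emph{slices}
\[
Y_t=\{v\in V: v_{f,R}=-t\},\qquad 0\le t\le\rho-1 .
\]
Each helper sends its $\alpha/\rho$ symbols with labels in $Y_0$.
\end{enumerate}
\end{cons}

\section{Proof for Any Helper Set}\label{sec:proof}

\subsection{Repair Property: Decode and Subtract}

\begin{lemma}\label{lem:repair}
If the code in Construction~\ref{cons:main} is MDS, then its repair strategy recovers $\x_f$, for every $f\in[k]$ and every set of $d$ helpers.
\end{lemma}

\begin{IEEEproof}
Call the $k|Y_0|$ file symbols with labels in $Y_0$ \emph{inner}. The $(f,R)$ coordinate of $s_{i,j}$ is $t$ if $(i,j)=(i_t,f)$, and is $0$ for all other pairs. So every symbol sent is a linear form in the inner symbols, except that for $1\le t\le\rho-1$ the symbol $\x_{k+i_t}(v)$ has the one additional term
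\begin{equation}\label{eq:extra}
\lambda_{i_t,f}\,\x_f(v-s_{i_t,f}).
\end{equation}
Set these $\rho-1$ helpers aside. Exactly $k$ helpers remain, and they send $k|Y_0|$ forms in the $k|Y_0|$ inner symbols. The forms are independent, since by the MDS property all $k\alpha$ forms stored on these $k$ nodes are independent. Hence we obtain every inner symbol, and in particular $\x_f$ on $Y_0$. Subtraction now isolates the terms~\eqref{eq:extra}. Here $\lambda_{i_t,f}\ne0$, for otherwise the $k$ nodes $([k]\setminus\{f\})\cup\{k+i_t\}$ would not depend on $\x_f$. As $v$ runs over $Y_0$, the label $v-s_{i_t,f}$ runs over $Y_t$. This gives $\x_f$ on all the other slices.
\end{IEEEproof}

\subsection{MDS Property}

Recall that a nonzero polynomial over $\Fq$ of degree less than $q$ in each variable is nonzero at some point with coordinates in $\Fq$.

\begin{lemma}\label{lem:mds}
If $q>\alpha\binom{n-1}{k-1}$, then the code in Construction~\ref{cons:main} is MDS for some $\lambda_{i,j}\in\Fq$.
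\end{lemma}

\begin{IEEEproof}
For a set $K$ of $k$ nodes, let $\Delta_K$ be the determinant of the map from the file to the contents of $K$, viewed as a polynomial in the $\lambda_{i,j}$. Pair the parity nodes in $K$ with the systematic nodes outside $K$. Put $\lambda_{i,j}=1$ if $k+i$ is paired with $j$, and $\lambda_{i,j}=0$ otherwise. The nodes in $K$ then hold a permutation of the file symbols, so $\Delta_K$ takes the value $\pm1$. Therefore $\prod_K\Delta_K$ is a nonzero polynomial. The variable $\lambda_{i,j}$ occurs only in the $\alpha$ rows of node $k+i$, and this node lies in $\binom{n-1}{k-1}$ sets $K$. So the product has degree less than $q$ in each variable, and some choice of coefficients makes every $\Delta_K$ nonzero.
\end{IEEEproof}

\medskip
The two lemmas give the theorem of~\cite{GFV}.

\begin{theorem}\label{thm:main}
Let $1\le k\le d\le n-1$. Over every large enough field $\Fq$ there are nonzero coefficients $\lambda_{i,j}$ for which Construction~\ref{cons:main} is an $[n,k,d]$ systematic-repair MSR code, for any set of $d$ helpers. Moreover, over any field, all coefficients that make the code MDS have this property.
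\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:mds} gives (a), and Lemma~\ref{lem:repair} shows that (a) implies (b). As in the proof of Lemma~\ref{lem:repair}, (a) also forces every $\lambda_{i,j}$ to be nonzero.
\end{IEEEproof}

\section{Code Construction for Small Fields}\label{sec:small}

If optimal update is not required, even the determinants in Lemma~\ref{lem:mds} can be avoided. We keep the labels and add the shifted symbols to a scalar MDS code as piggybacks, in the sense of~\cite{RSR}. Decoding the labels in an order given by a count of special coordinates is a device also used in~\cite{SVK,CB}.

\begin{cons}\label{cons:small}
Let $(c_{i,j})$ be the $r\times k$ parity part of a systematic scalar $[n,k]$ MDS code over $\Fq$, such as a Reed--Solomon code when $q\ge n$. In Construction~\ref{cons:main}, keep the repair strategy and replace~\eqref{eq:code} by
\[
\x_{k+i}(v)=\sum_{j=1}^{k}c_{i,j}\,\x_j(v)+\sum_{(j,S)}\x_j\bigl(v-\omega_S(i)\,e_{j,S}\bigr),
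\]
where the second sum is over the pairs $(j,S)\in[k]\times\cR$ with $v_{j,S}=0$ and $\omega_S(i)\ne0$.
\end{cons}

\begin{theorem}\label{thm:small}
Construction~\ref{cons:small} is an $[n,k,d]$ systematic-repair MSR code with optimal access.
\end{theorem}

\begin{IEEEproof}
Every label in the second sum has fewer zero coordinates than $v$. Given $k$ nodes, go through the labels in increasing order of their number of zeros. At each $v$, subtract the second sum, which is already known, and decode $\x_1(v),\dots,\x_k(v)$ with the scalar code. This proves (a).

For $v\in Y_0$, only a term with $(j,S)=(f,R)$ can have its label outside $Y_0$. This term is present exactly when $i=i_t$ with $t\ge1$. It equals $\x_f(v-t\,e_{f,R})$, and its label runs over $Y_t$. The proof of Lemma~\ref{lem:repair}, with this term in place of~\eqref{eq:extra}, gives (b).
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

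In the code of Goparaju, Fazeli and Vardy, optimal repair from an arbitrary helper set is ordinary MDS decoding of one slice, followed by subtraction. A search for good coefficients therefore has to test the MDS property alone.

The argument uses the fact that the lost node is systematic, and it does not reduce $\alpha$. For the repair of parity nodes, or for small $\alpha$, the codes of~\cite{RKV,YB,LLT,LWHY,LTS} are the ones to use. We do not know whether their repair properties can be derived from the MDS property in the same way.

\appendices
\section{Field Size}

The theorem of~\cite{GFV} asks only for a large enough field. Its proof, for $d>k$, names the threshold $q>q_{\mathrm{ANY}}+q_{\mathrm{MDS}}$, where $q_{\mathrm{ANY}}$ accounts for the repair determinants and
\[
q_{\mathrm{MDS}}=\alpha\max_{t\in[k]}\binom{r-1}{t}\binom{k-1}{t}.
\]
Lemma~\ref{lem:repair} makes $q_{\mathrm{ANY}}$ unnecessary. A closer count of degrees in Lemma~\ref{lem:mds} lowers the other term as well.

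\begin{lemma}\label{lem:field}
The conclusion of Lemma~\ref{lem:mds}, and hence of Theorem~\ref{thm:main}, holds whenever
\[
q>q_0=\sum_{t=0}^{k-1}\binom{r-1}{t}\binom{k-1}{t}\rho^{mt}.
\]
\end{lemma}

\begin{IEEEproof}
Let $K\neq[k]$ consist of the parity nodes $k+i$, $i\in I$, and the systematic nodes outside $J$, where $|I|=|J|=t+1$. Subtract the known systematic nodes from the parities. Fix $j_0\in J$, and index the symbols of node $k+i$ by $u=v-s_{i,j_0}$. We must then recover $(\x_j)_{j\in J}$ from
\[
\sum_{j\in J}\lambda_{i,j}\,\x_j\bigl(u-(s_{i,j}-s_{i,j_0})\bigr),\qquad i\in I,\ u\in V .
\]
All the shifts $s_{i,j}-s_{i,j_0}$ lie in the subgroup $\Gamma$ generated by the vectors $e_{j,R}-e_{j_0,R}$ with $j\in J\setminus\{j_0\}$ and $R\in\cR$. This subgroup has order $\rho^{mt}$. The system therefore splits into identical square systems, one for each coset of $\Gamma$. Their common determinant $\delta_{I,J}$ is a nonzero polynomial, by the substitution used in Lemma~\ref{lem:mds}. It involves $\lambda_{i,j}$ only if $i\in I$ and $j\in J$, and then with degree at most $\rho^{mt}$. For given $i,j,t$ there are $\binom{r-1}{t}\binom{k-1}{t}$ such pairs $(I,J)$. So $\prod_{I,J}\delta_{I,J}$ has degree at most $q_0$ in each variable, and it is nonzero at some point over $\Fq$.
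\end{IEEEproof}

\medskip
If $k=1$, then $q_0=1$ and every field works. If $d>k\ge2$, then $r\ge\rho\ge2$, so $\sum_{t<k}\rho^{mt}<\alpha$, and the product of binomials is at least as large at $t=1$ as at $t=0$. Hence $q_0<q_{\mathrm{MDS}}$, and every field allowed in~\cite{GFV} is covered. For fixed $r$ we have $q_0=O(k^{r-1})$, whereas $q_{\mathrm{MDS}}$ grows exponentially with $k$.

\end{document}
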